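# Two Exits Are Tractable, Three Are Not: The Complexity of Model Checking String Diagrams of MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string diagram with shared components can denote an exponentially large Markov decision process. We determine the complexity of computing its optimal expected reward. If every shared component has at most two exits, there is an approximation scheme whose running time is polynomial in the size of the diagram, the inverse error and the logarithm of the expected run length. With three exits, even constant-error approximation is PSPACE-hard. Polynomial space suffices for approximation with any number of exits. Exact model checking is EXPTIME-complete, already for two exits and without loops.

## 1 Introduction

*Probabilistic model checking* of Markov decision processes (MDPs) takes polynomial time when the MDP is listed state by state [1]. Large models are rarely given this way. They are assembled from components, and since a component may be used many times, a short description can denote an MDP that is too large to store.

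*Compositional* algorithms work on the description itself. Watanabe, Eberhart, Asada and Hasuo [19] describe MDPs by *string diagrams*, solve each named component once, and reuse its solution at every occurrence. Their algorithm and its successors [20,21] handle very large benchmarks. This evidence is experimental, and the basic question has remained open: *when does compositionality provably avoid the state-space explosion?* It does so when each component can be optimized in isolation, for instance when it has one exit [10]. With two exits, the best scheduler for a component already depends on its context.

In this work we answer the question in terms of the *width* of a diagram, the largest number of exits of a named component. For loop-free diagrams the answer is the following, with $n$ given in unary.

| | error $1/n$ | error $2^{-n}$ | exact threshold |
|---|---|---|---|
| width $2$ | **polynomial time** | PSPACE-complete | EXPTIME-complete |
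| width $\ge 3$ | PSPACE-complete | PSPACE-complete | EXPTIME-complete |

The upper bounds also hold with loops, provided that runs terminate. The polynomial-time entry then needs a bound $H$ on the expected run length, and its cost is polynomial in $\log H$. We show that this dependence is needed too. The Patrol benchmark of [19], whose components cannot be optimized in isolation, has width two. Our results are theoretical; we report no implementation.

**Errors per Layer, not per Copy.** A run may pass through exponentially many copies of a component, so a fixed additive error per copy is unaffordable. Our first ingredient is a pair of *shortcut inequalities* (§3). They show that a two-exit component can be replaced by a small one, with the error charged to the rewards rather than to the exit probabilities. Rewards enter the total linearly, so this error is paid once for all copies.

**Lower Bounds by Telescoping Squares.** An MDP can only compute convex functions of its exit values. It can simulate other computations as differences of two values, but these carry an unknown common offset, which prevents comparison with a threshold. Our second ingredient makes the offset a telescoping sum of squares (§5).

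**Related Work.** The exact algorithm of [19] keeps the undominated results of all memoryless schedulers. The work [20] replaces them by approximate Pareto curves and introduces *shortcut MDPs*, a notion we adopt, and [21] computes such curves on demand. These algorithms are sound, but do not come with a running time polynomial in the diagram.

Caching schedulers for a grid of exit values goes back to [8,14], where the grid size depends polynomially on the horizon. Geometric grids of weights, and Pareto sets that are exact in one coordinate, are known in multi-objective optimization [4,9]. What is new in §3 is an error bound that is independent of the number of copies.

Our diagrams are the recursion-free case of *recursive MDPs*. These are undecidable with many exits [6] and tractable for positive rewards with one exit [5]. For factored MDPs, approximation is EXPTIME-hard [12], in contrast to our polynomial-space bound.

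The closest lower bound is due to Balaji et al. [2]: it is EXPTIME-complete to decide whether a given first action is optimal for a horizon written in binary. As a string diagram, their instance has unbounded width, and their question compares two values with a common offset. Our bound is for width two and a given threshold. We borrow the encoding of tapes as digits from [11]. Our telescoping sum is related to the expansion of $x^2$ into iterated tent maps used in [22].

**Notations.** Numbers are rational and written in binary unless stated otherwise. Adding a scalar to a vector means adding it to each coordinate.

## 2 Hierarchical String Diagrams of MDPs

### 2.1 Outline

We recall open MDPs and then make the sharing of components explicit. In §3 we compress a single component, and in §4 we turn to whole diagrams. The lower bounds are in §5. Longer proofs are in the appendices.

### 2.2 Open MDPs

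**Definition 2.1 (open MDP).** An *open MDP* has finite sets of *entrances*, *exits* and *positions*. Each entrance leads to a position. Each position has a finite nonempty set of actions. An action $a$ has a reward $r(a)\ge0$ and a subdistribution $P(a,\cdot)$ on positions and exits. With the missing probability, the run *stops*.

An open MDP is *terminating* if, from every position and under every scheduler, the run almost surely stops or reaches an exit.

This differs from the definition in [19] only in conventions, which are reconciled by inserting positions.

**Definition 2.2 (value).** Let $z$ assign a real number to each exit of a terminating open MDP $\mathcal A$. The *payoff* of a run is its total reward, plus $z_j$ if it ends at exit $j$. We write $\mathrm{val}_{\mathcal A}(s;z)$ for the maximal expected payoff from the position or entrance $s$.

We use two standard facts [1,15].

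* **(F1)** The values of a terminating MDP are the unique solution of its Bellman equations. One memoryless deterministic scheduler attains all of them, and it can be computed in polynomial time.
* **(F2)** Let $w\ge0$ be a *supersolution*: $w=z$ on exits, and $w(s)\ge r(a)+\sum_tP(a,t)w(t)$ for every action $a$ at $s$. Then $w$ bounds the expected payoff of every scheduler. In particular, if all rewards are positive, the MDP is terminating.

### 2.3 Sharing and Width

**Definition 2.3 (hierarchical string diagram).** A *diagram* $\mathbb D$ is a list of definitions of names $X_1,\dots,X_d$. Each $X_j$ is built from explicit open MDPs and earlier names by sequential composition, sum and trace [19].

We represent this definition by its graph, the *body* of $X_j$. This is an open MDP that may contain *boxes* labelled by earlier names, with their entrances and exits wired into the graph. The size $|\mathbb D|$ is the total size of the bodies, with all open ends listed. Every name is assumed to be used by $X_d$, directly or indirectly.

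The *unfolding* of $\mathbb D$ is obtained from $X_d$ by recursively substituting bodies for boxes. Its number of positions is denoted by $\#\mathbb D$, and $\#\mathbb D\le2^{|\mathbb D|}$.

The *width* of $\mathbb D$ is the largest number of exits of a name. The diagram is *loop-free* if every body is acyclic when its boxes are contracted to vertices.

Width restricts neither the number of entrances nor the wiring inside a body. Loop-free diagrams need only sequential composition and sum of rightward open MDPs.

As in [19], we assume that the unfolding is terminating. Given an entrance $i$, the target quantity is $V=\mathrm{val}(i;0)$. Let $V_{\max}$ be the largest value of a position. An answer has *error* $\varepsilon$ if it is within $\varepsilon\max\{1,V_{\max}\}$ of $V$.

A *time bound* is an integer $H$ that bounds the expected number of steps, from every position and under every scheduler. For loop-free diagrams, $H=2^{|\mathbb D|}$ is a time bound. If every action stops with probability at least $2^{-b}$, as under discounting, then so is $H=2^b$.

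**Remark 2.4.** Reachability is the special case in which a reward of $1$ is paid just before the run ends successfully. Then $V_{\max}\le1$, and error means absolute error.

The expected reward in [19] counts only the runs that reach a designated exit. It equals $V$ when that exit is reached almost surely. This holds in all our hard instances, once their outermost exits are merged.

## 3 Shortcut Inequalities for Open MDPs with Two Exits

Fix $0<\delta\le1/8$ and $0<\mu\le U$. Let $\mathcal G$ be a terminating open MDP with two exits, whose rewards are at least $\mu$ and whose values for $z=0$ are at most $U$.

The *profile* of a scheduler at an entrance is the triple $(p,q,r)$ of its probability of reaching exit 1, its probability of stopping, and its expected reward. Note that $\mu\le r\le U$. For exit values $z=(y+u,y)$, its expected payoff is
$$y+pu-qy+r. \tag{1}$$

**Definition 3.1 (shortcut $\mathcal G^\sharp$).** Let $J$ be least with $\delta\mu(1+\delta)^J\ge2U$, and let
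$$\Gamma=\{0\}\cup\{\delta\mu(1+\delta)^j\mid0\le j\le J\}.$$
The open MDP $\mathcal G^\sharp$ has the open ends of $\mathcal G$ and one position per entrance. This position has one action for each pair $(u',y')\in(\Gamma\cup-\Gamma)\times\Gamma$, defined as follows.

1. Take the profile $(p',q',r')$ of an optimal memoryless scheduler of $\mathcal G$ for the exit values $(y'+u',y')$.
2. Round $p'$ and $q'$ down to multiples of $\delta\mu/(2U)$. The results are the probabilities of exit 1 and of stopping. The remaining probability goes to exit 2.
3. The reward is $r'-\delta\mu$, rounded down to a multiple of $\delta\mu$.

For $z\in[0,U]^2$, step 2 changes (1) by at most $\delta\mu$. Hence
$$\text{payoff of the profile}-3\delta\mu\ \le\ \text{payoff of the action}\ \le\ \text{payoff of the profile}. \tag{2}$$
The reward of the action is at least $(1-2\delta)r'$. If $\mathcal G$ never stops, neither does $\mathcal G^\sharp$.

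Put $\Lambda=1/(1-6\delta)$. For $W\ge0$, put $c(W)=\Lambda\delta W$ in general, and $c(W)=0$ if $\mathcal G$ never stops.

**Proposition 3.2 (shortcut inequalities).** *Let $W\le U$, $z\in[0,W]^2$ and $c=c(W)$. For every entrance $i$,*
$$\mathrm{val}_{\mathcal G^\sharp}(i;z)\le\mathrm{val}_{\mathcal G}(i;z),\qquad \mathrm{val}_{\mathcal G}(i;\Lambda z+c)\le\Lambda\,\mathrm{val}_{\mathcal G^\sharp}(i;z)+c .$$

*Proof.* The first inequality follows from (2). For the second, write $z=(y+u,y)$ and let $(p,q,r)$ be any profile at $i$. We first choose a grid point.

If $|u|<\delta\mu$, put $u'=0$ and $\theta=1$. Otherwise choose $u'\in\Gamma\cup-\Gamma$ of the same sign as $u$ with $|u|\le|u'|<(1+\delta)|u|$, and put $\theta=u/u'$. Let $y'\in\Gamma$ be least with $\theta y'\ge y$. In both cases,
$$1-\delta\le\theta\le1,\qquad |u-\theta u'|\le\delta\mu,\qquad y\le\theta y'\le(1+\delta)y+\delta\mu .$$

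The profile $(p',q',r')$ chosen for $(u',y')$ is optimal there, so
$$p'u'-q'y'+r'\ \ge\ pu'-qy'+r.$$
Multiplying by $\theta$ and using the three bounds gives
$$p'u-q'y+r'\ \ge\ pu-q(1+\delta)y+(1-\delta)r-2\delta\mu .$$
By (2) and $\mu\le r$, it follows that
$$\mathrm{val}_{\mathcal G^\sharp}(i;z)\ \ge\ y+pu-qy-\delta qW+(1-6\delta)r .$$
Multiply by $\Lambda$ and add $c$. Since $\Lambda\delta qW=qc$, the right-hand side becomes
$$\Lambda(y+pu-qy)+(1-q)c+r.$$
This is the payoff of $(p,q,r)$ for the exit values $\Lambda z+c$. ∎

The second inequality has the same rescaling on its input and its output. It therefore survives composition, including loops.

**Proposition 3.3 (replacement).** *Let $\mathcal M$ be a terminating open MDP with rewards at least $\mu$ and values $v=\mathrm{val}_{\mathcal M}(\cdot\,;0)\le U$. Obtain $\mathcal M^\sharp$ by replacing any number of disjoint copies of $\mathcal G$, each entered only through its entrances, by $\mathcal G^\sharp$. Then $\mathcal M^\sharp$ is terminating, and its values $v^\sharp$ satisfy $W:=\max v^\sharp\le\max v$. At every entrance of $\mathcal M$,*
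$$v^\sharp\le v\le\Lambda v^\sharp+c(W).$$

*Proof.* By (F1), the restriction of $v$ to a copy is $\mathrm{val}_{\mathcal G}(\cdot\,;z)$, where $z\in[0,U]^2$ lists the values of the targets of its exits. Transfer $v$ to $\mathcal M^\sharp$ by giving each shortcut position the value of the corresponding entrance. By the first inequality of Prop. 3.2, this is a supersolution. All rewards are positive, so (F2) gives termination, $v^\sharp\le v$ and $W\le\max v$.

For the other direction, let $c=c(W)$ and define $w$ on $\mathcal M$ as follows.

* Outside the copies, $w=\Lambda v^\sharp+c$. In particular, $w=c$ on the exits of $\mathcal M$.
* Inside a copy, $w=\mathrm{val}_{\mathcal G}(\cdot\,;\Lambda z+c)$, where $z\in[0,W]^2$ now lists the $v^\sharp$-values of the targets of its exits.

By Prop. 3.2, $w\le\Lambda v^\sharp+c$ at every entrance of a copy. So this inequality holds at the target of every transition that starts outside the copies or leaves a copy.

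The supersolution inequalities inside a copy now follow from the Bellman equations of $\mathcal G$. For an action $a$ at a position $s$ outside the copies,
$$r(a)+\sum_tP(a,t)w(t)\le\Lambda\Big(r(a)+\sum_tP(a,t)v^\sharp(t)\Big)+c\le w(s).$$
Hence $v\le w$ by (F2). ∎

## 4 Compositional Approximation Algorithms

### 4.1 Two Exits: Polynomial Time

**Theorem 4.1 (approximation scheme).** *Let $\mathbb D$ have width at most two and a given time bound $H$, and let $\varepsilon,\xi\in(0,1]$. In time polynomial in $|\mathbb D|$, $\log H$, $1/\varepsilon$ and $\log(1/\xi)$, one can compute $\tilde V$ with*
$$|\tilde V-V|\le\varepsilon V_{\max}+\xi .$$
*If no action can stop, then $|\tilde V-V|\le\varepsilon V+\xi$. Within the same time, one obtains a description of a scheduler whose expected reward is at least $\tilde V-\xi$.*

*Proof.* We may assume that $\varepsilon$ and $\xi$ are powers of two. Adding unreachable exits, we may also assume that every name has exactly two exits. Let $R$ be the largest reward, and put
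$$\delta=\varepsilon/(8d),\qquad\eta=\xi/H,\qquad\mu=\eta/2,\qquad U=H(R+1).$$
Add $\eta$ to every reward. This raises each value by at most $\xi$, and all values are at most $U$.

*Algorithm.* For $j=1,\dots,d$, let $\mathcal G_j$ be the body of $X_j$ with each box $X_l$ replaced by $\mathcal G_l^\sharp$. For $j<d$, compute $\mathcal G_j^\sharp$. Finally, solve $\mathcal G_d$ and return $\tilde V=\mathrm{val}_{\mathcal G_d}(i;0)$.

*Error.* For $0\le j<d$, let $\mathcal M_j$ be the MDP obtained by unfolding the names after $X_j$ and using shortcuts for $X_1,\dots,X_j$. Thus $\mathcal M_0$ is the unfolding and $\mathcal M_{d-1}=\mathcal G_d$. Moreover, $\mathcal M_j$ arises from $\mathcal M_{j-1}$ by replacing disjoint copies of $\mathcal G_j$ by $\mathcal G_j^\sharp$.

By induction and Prop. 3.3, each $\mathcal M_j$ is terminating, has values at most $V_{\max}+\xi$ and at most $U$, and has rewards at least $(1-2\delta)^j\eta\ge\mu$. Since $\mathcal G_j$ is a part of $\mathcal M_{j-1}$, it satisfies the hypotheses of §3, so the algorithm is well defined.

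Let $v_j$ be the value of $\mathcal M_j$ at $i$. Prop. 3.3 gives
$$(1-6\delta)v_{j-1}-\delta(V_{\max}+\xi)\le v_j\le v_{j-1}.$$
We sum over $j$ and use $V\le v_0\le V+\xi$ to obtain
$$V-\tfrac34\varepsilon V-\tfrac18\varepsilon(V_{\max}+\xi)\le\tilde V\le V+\xi .$$
If no action can stop, the term containing $V_{\max}$ is absent. Both error bounds follow.

*Time.* We have $J=O(\delta^{-1}\log(U/(\delta\mu)))$. Every shortcut has $O(J^2)$ actions per entrance. Because of the rounding, its numbers have polynomial length, uniformly in $j$. So the algorithm solves polynomially many MDPs of polynomial size, and (F1) applies.

*Scheduler.* Follow an optimal memoryless scheduler of $\mathcal G_d$. When it selects a shortcut action, enter the box and follow the scheduler of $\mathcal G_j$ from which that action was made, until the box is left. Proceed in this way recursively. The memory is a stack of at most $d$ grid points.

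On each $\mathcal M_j$, this rule induces a finite terminating Markov chain with values in $[0,U]$. Passing from $j$ to $j-1$ replaces rounded actions by their profiles. By (2), the old values form a subsolution of the new chain's equations, so the values do not decrease. The scheduler therefore earns at least $\tilde V$ in $\mathcal M_0$, and at least $\tilde V-\xi$ with the original rewards. ∎

**Remark 4.2.** Stopping does not count towards the width. A component may therefore have two exits and, in addition, end the whole run in success or failure. Thm. 4.1 approximates maximal reachability probabilities of such diagrams within any absolute error $\varepsilon$.

### 4.2 Any Number of Exits: Polynomial Space

For larger width, compositionality still removes the explosion in memory. No time bound is needed here. Values can be doubly exponentially large or small, so we output a floating-point number with a binary exponent.

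**Theorem 4.3.** *For every diagram with terminating unfolding, a number $\tilde V$ with $|\tilde V-V|\le2^{-n}V$ can be computed in space polynomial in $|\mathbb D|$ and $n$.*

The algorithm explores a rounded version of the semantics of [19] depth-first. See Appendix A.

## 5 Lower Bounds

### 5.1 Wires as Values

We build loop-free diagrams backwards from their exits. A number is *available* if it is the value of a node that has already been built. From available numbers we obtain their maximum by a choice, a rational convex combination by a coin, and a shift by a reward. A box turns the values at its exits into values at its entrances.

A coin of bias $a^e$, with $e$ in binary, is obtained by repeated squaring, using $O(\log e)$ names with two exits each. We may also use negative rewards, by the following lemma (Appendix B).

**Lemma 5.1.** *A loop-free diagram without stopping, whose rewards have arbitrary signs, can be converted in polynomial time into a loop-free diagram of the same width with nonnegative rewards. Its value increases by a known constant.*

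We use the following coordinates for triples and pairs of values:
$$[m,\rho,u]=(m+\rho+u,\ m+\rho-u,\ m-2\rho),\qquad\langle m,u\rangle=(m+u,\ m-u).$$

* **(W3)** From $[m,\rho,u]$, the value $m+\alpha\rho+\beta u$ is available for $|\alpha|,|\beta|\le\frac12$. Use the weights $\frac13+\frac\alpha6+\frac\beta2$, $\frac13+\frac\alpha6-\frac\beta2$ and $\frac13-\frac\alpha3$.
* **(W2)** From $\langle m,u\rangle$, the value $m+\beta u+r$ is available for $|\beta|\le1$ and every rational $r$.

### 5.2 Approximation

**Theorem 5.2.** *The following problems are PSPACE-hard for loop-free diagrams.*

1. *For width three, distinguishing a maximal reachability probability of at least $3/4$ from one of at most $1/4$.*
2. *For width two, approximating $V$ with error $2^{-n}$, where $n$ is given in unary.*

*Proof.* We reduce from quantified subset sum, which is PSPACE-complete [16] and was used for MDPs in [7]. Given natural numbers $k_0,\dots,k_n$ and quantifiers $\mathsf Q_i\in\{\exists,\forall\}$, it asks whether
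$$\mathsf Q_nb_n\in\{0,1\}\cdots\mathsf Q_1b_1\in\{0,1\}.\quad\textstyle\sum_{i\ge1}b_ik_i=k_0 .$$

Put $S=1+\sum_{i\ge0}k_i$ and $a_i=k_i/S$. Let $D_0(x)=(x-a_0)^2$. Let $D_i(x)$ be the minimum (for $\exists$) or the average (for $\forall$) of $D_{i-1}(x)$ and $D_{i-1}(x+a_i)$. Then $D_n(0)=0$ if the formula is true, and $D_n(0)\ge2^{-n}S^{-2}$ otherwise.

Let $\kappa_i=16^{-i}/4$. We construct a component $Y_i$ with one entrance and three exits whose value on $[m,\rho,u]$, for $\rho>0$ and $u=\rho x$, is
$$m+\kappa_i\rho\,\big(x^2-D_i(x)\big). \tag{3}$$
For $i=0$ this is $m+\frac14(2a_0u-a_0^2\rho)$, which is available by (W3).

For $i>0$ and $a\in\{0,a_i\}$, average the following two values, both obtained using (W3):

* the value of $Y_{i-1}$ on $[m,\ \rho/8,\ (u+a\rho)/8]$;
* the value $m-\frac{\kappa_{i-1}}8(2au+a^2\rho)$.

The result is $m+\kappa_i\rho\,(x^2-D_{i-1}(x+a))$. Let the scheduler choose $a$ if $\mathsf Q_i=\exists$, and let a fair coin choose it otherwise. This gives (3).

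For item 1, put $\Delta=\kappa_n2^{-n}S^{-2}/8$. The entries of $[\frac12+\Delta,\frac14,0]$ lie in $[0,1]$. Use them as the probabilities of passing from the exits of $Y_n$ to a success exit, with a failure exit taking the rest. The maximal success probability $p$ is $\frac12+\Delta$ if the formula is true, and at most $\frac12-\Delta$ otherwise.

We amplify this gap by recursive majority, in the manner of [17]. Run three copies and succeed if at least two do. Majority is monotone, so the new optimum is $3p^2-2p^3$. The corresponding map on $x=p-\frac12$ is $x\mapsto\frac32x-2x^3$. It preserves the sign, never decreases $|x|$, and multiplies $|x|$ by at least $11/8$ while $|x|\le\frac14$. Thus $O(\log(1/\Delta))$ further names suffice.

For item 2, observe that every copy of $Y_i$ receives the same value $\rho=8^{i-n}/4$. We can therefore replace $[m,\rho,u]$ by $\langle m,u\rangle$ and pay each term $\alpha\rho$ as a reward, by (W2). On $\langle0,0\rangle$, the resulting diagram has value $-\kappa_nD_n(0)/4$. Apply Lemma 5.1. Both $V_{\max}$ and the inverse of the gap are at most exponential in the input length. ∎

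So neither the width nor the dependence on $\varepsilon$ in Thm. 4.1 can be substantially improved, unless P = PSPACE. The dependence on $H$ is also needed (Appendix B).

**Proposition 5.3.** *Unless P = NP, no algorithm achieves error $1/4$ for width two in time polynomial in $|\mathbb D|$ and $\log\log H$.*

### 5.3 Exact Model Checking

We first encode an exponential-time computation in a sequence of real numbers. We then show that an MDP can follow this sequence.

Fix a language in EXPTIME and a one-tape machine for it. We may assume that on acceptance the machine erases its tape and its head disappears, while on rejection the head remains forever. Write the machine as a cellular automaton with alphabet $\{0,\dots,h-1\}$ and rule $\varphi$ on three adjacent cells. The symbol $0$ is a blank without the head, so $\varphi(0,0,0)=0$.

For a given input, choose powers of two $L\ge4$ and $T$, of polynomial bit length, with the following properties. Every configuration fits into cells $1,\dots,L-2$. Configuration $T$ is all zero if the input is accepted. If the input is rejected, no configuration is all zero.

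Let $d_{tL+j}$ be the content of cell $j\in\{0,\dots,L-1\}$ at time $t$, and let $d_{-1}=0$. Put
$$w_n=d_{n-1}+hd_n+h^2d_{n+1},\qquad Q=h^3,\qquad N=2TL=2^k.$$
Then $0\le w_n<Q$, and $d_{n+L}=\varphi(w_n)$ for all $n\ge0$.

Let $B\ge32Q^2$ be a power of two of polynomial bit length. For $0\le w<Q$ and $n\ge0$, define
$$g=B^{-1}+h+h^2B,\qquad a_w=w-gB^{-L}\varphi(w),\qquad s_n=\sum_{j\ge n}a_{w_j}B^{n-j}.$$

**Lemma 5.4.**

1. *We have $0\le s_n\le2Q$ and $s_n-a_{w_n}=s_{n+1}/B\in[0,\frac18]$. For $w\ne w_n$, we have $|s_n-a_w|\ge\frac34$.*
2. *The number $s_0$ is rational and computable in polynomial time.*
3. *We have $s_N=0$ if and only if the input is accepted.*

*Proof.* Write $a_w=w-\eta e_w$, where $\eta=B^{3-L}\le1$ and $e_w=gB^{-3}\varphi(w)$. Then $e_0=0$ and $0\le e_w\le2Q/B^2\le\frac18$. So $a_0=0$, the other $a_w$ lie in $(0,Q]$, and any two of these numbers differ by at least $7/8$. This gives item 1.

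It also shows that $s_N=0$ exactly when $w_j=0$ for all $j\ge N$, which gives item 3.

Finally, $d_{-1}=d_0=0$ implies $\sum_nw_nB^{-n}=g\sum_nd_nB^{-n}$. Also $B^{-L}\sum_n\varphi(w_n)B^{-n}=\sum_{n\ge L}d_nB^{-n}$. Hence
$$s_0=g\sum_{n<L}d_nB^{-n},$$
which depends only on the initial configuration. This gives item 2. ∎

**Lemma 5.5 (one step).** *Let $\kappa=1/(8Q^2)$, $|\alpha|\le\frac14$ and $|\beta|\le\kappa/4$. There is a gadget of polynomial size, independent of $n$, which from $[m,\rho,\rho s_n]$ with $\rho>0$ makes available*
$$m+\kappa\rho\big(s_n^2-s_{n+1}^2/B^2\big)+\alpha\rho+\beta\rho s_{n+1}/B .$$
*It uses no rewards, and its only boxes are coins.*

*Proof.* On $[m,\rho,u]$, the scheduler chooses $w$ and receives
$$F_w=m+\kappa(2a_wu-a_w^2\rho)+\alpha\rho+\beta(u-a_w\rho).$$

The numbers $a_w$ are too long to write down, so we realize $F_w$ as follows. Toss two independent coins of bias $\eta$, with outcomes $b,b'\in\{0,1\}$. Put $a=w-be_w$ and $a'=w-b'e_w$. Use (W3) with $a$ in place of $a_w$ and $aa'$ in place of $a_w^2$. Since $a,a'\in[0,Q]$, the coefficients of $\rho$ and $u$ have absolute value at most $\frac12$. The expectation is $F_w$.

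For $u=\rho s_n$ and $x=s_n-a_w$, we have
$$F_w=m+\rho(\kappa s_n^2+\alpha-\kappa x^2+\beta x).$$
This is largest when $x$ is closest to $\beta/(2\kappa)\in[-\frac18,\frac18]$. By Lemma 5.4(1), the best choice is $w=w_n$, and then $x=s_{n+1}/B$. ∎

**Theorem 5.6.** *Given $\mathbb D$ and a rational $\theta$, deciding whether $V\ge\theta$ is EXPTIME-complete. Hardness holds for reachability probabilities in loop-free diagrams of width three. It also holds for expected rewards in loop-free diagrams of width two.*

*Proof.* For membership, unfold the diagram and use (F1).

For width three, define a name with three entrances by Lemma 5.5, taking $(\alpha,\beta)$ to be $(B^{-2},B^{-1})$, $(B^{-2},-B^{-1})$ and $(-2B^{-2},0)$. It maps $[m,\rho,\rho s_n]$ to $[m',\rho',\rho's_{n+1}]$, where
$$\rho'=\rho/B^2,\qquad m'+\kappa\rho's_{n+1}^2=m+\kappa\rho s_n^2 .$$

Compose $N$ copies of it, using $k$ further names. Put $\rho_0=1/(8Q)$. The entries of $[\frac12,\rho_0,\rho_0s_0]$ lie in $[0,1]$, and we use them as success probabilities at the final exits. Choose the initial entrance uniformly at random. The maximal success probability is then
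$$\tfrac12+\kappa\rho_0s_0^2-\kappa\rho_0B^{-2N}s_N^2 .$$
By Lemma 5.4, it is at least the computable threshold $\frac12+\kappa\rho_0s_0^2$ exactly when the input is accepted.

For width two, the number $\rho$ differs from copy to copy and cannot be paid as a fixed reward. Appendix C recovers it from a counter. ∎

**Corollary 5.7.** *There is a constant $c>0$ such that no algorithm decides $V\ge\theta$ in time $(\#\mathbb D)^c$ times a polynomial in the input length, even for loop-free diagrams of width two.*

*Proof.* By the time hierarchy theorem, some language is decidable in time $2^{O(n)}$ but not in time $2^n$. For this language, the reduction of Appendix C gives $\#\mathbb D=N^{O(1)}=2^{O(n)}$. ∎

The corollary is unconditional. In the worst case, every exact compositional algorithm, including that of [19], needs time at least a fixed power of the size of the unfolding. Together, Thms. 4.1, 4.3, 5.2 and 5.6 establish all entries of the table in §1.

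## A Proof of Thm. 4.3

We combine entrywise perturbation bounds for Markov chains, as in [13], with guessing and checking summaries of calls, as in [18]. Let $s=|\mathbb D|$.

**Exact behaviors.** The *behavior* of a memoryless deterministic scheduler on the unfolding of $X_j$ is a matrix. For each entrance, it lists the probability of each exit, the probability of stopping, and the expected reward. Let $\mathcal S_j$ be the set of these matrices. By (F1), $V$ is the largest reward entry for entrance $i$ in $\mathcal S_d$.

Such a scheduler consists of a choice $\tau$ of actions in the body and an independent scheduler for each box. Its behavior is a function $\Phi_\tau(b_1,\dots,b_l)$ of the behaviors of the boxes, which we now describe.

Consider the Markov chain whose transient states are the positions and box entrances of the body. There are at most $s$ of them. Its set $Z$ of absorbing states consists of the exits and a state for stopping. Write $w(x,y)$ for its transition probabilities. On the transient states, put
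$$M_{xx}=\sum_{y\ne x}w(x,y),\qquad M_{xy}=-w(x,y)\quad(x\ne y).$$
Each entry of the behavior has the form $(M^{-1}f)_x$, where $f$ is either the reward vector or $w(\cdot,z)$ for some $z\in Z$.

We use the matrix-tree theorem [3]. A *forest* with a given set of roots assigns a successor to each non-root state without creating a cycle. Its weight is the product of the corresponding numbers $w(x,y)$. The theorem says:

* $\det M$ is the total weight of the forests with roots $Z$;
* $\mathrm{adj}(M)_{xy}$ is the total weight of the forests with roots $Z\cup\{y\}$ in which $x$ leads to $y$.

Each entry of $\Phi_\tau$ is therefore a quotient of polynomials of degree at most $s$ in the entries of $b_1,\dots,b_l$, with nonnegative coefficients. By termination, the denominator is positive at true behaviors. We use this formula to define $\Phi_\tau$ also on arguments that are not normalized.

Call two nonnegative matrices *$\gamma$-close* if corresponding entries are within a factor $e^{\gamma}$ of each other; in particular, they have the same zeros. The formula shows that $\Phi_\tau$ maps $\gamma$-close arguments to $2s\gamma$-close results.

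**Rounded behaviors.** Put $\gamma=2^{-n-1}(2s+1)^{-d}$. We evaluate the formula by enumerating the forests, which takes $2^{O(s\log s)}$ operations and polynomial space. The probabilities of the body, including those of stopping, are first computed exactly. After that, only additions, multiplications and divisions of nonnegative numbers occur. Floating-point arithmetic with $\log_2(1/\gamma)+O(s\log s)$ mantissa bits thus gives a result $\tilde\Phi_\tau$ that is $\gamma$-close to $\Phi_\tau$.

Define $\tilde{\mathcal S}_j$ as the set of all matrices $\tilde\Phi_\tau(\tilde b_1,\dots,\tilde b_l)$, where $\tau$ ranges over the choices in the body of $X_j$, and each argument ranges over the rounded set of its box's label.

Let $\gamma_0=0$ and $\gamma_j=2s\gamma_{j-1}+\gamma$. By induction, every member of $\mathcal S_j$ is $\gamma_j$-close to a member of $\tilde{\mathcal S}_j$, and conversely. Since $\gamma_d\le2^{-n-1}$, the largest reward entry for entrance $i$ in $\tilde{\mathcal S}_d$ is within $2^{-n}V$ of $V$.

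**Space.** Suppose the logarithms of all nonzero inputs to the formula have absolute value at most $\lambda\ge s$. Then those of the nonzero outputs have absolute value $O(s\lambda)$. So exponents of $O(d\log s)$ bits suffice throughout, and all rounded behaviors have polynomial length.

To test whether a matrix belongs to $\tilde{\mathcal S}_j$, enumerate $\tau$ and all tuples of matrices of this length. Test the members of each tuple recursively and, if they all pass, evaluate $\tilde\Phi_\tau$ and compare. The recursion has depth at most $d$ and uses polynomial space at each level. One more enumeration finds the largest reward entry in $\tilde{\mathcal S}_d$. ∎

## B Proofs of Lemma 5.1 and Prop. 5.3

*Proof of Lemma 5.1.* In each body, insert a fresh position on every wire that leaves an entrance of the body or an exit of a box. We treat the names in order. For each name $X$, we find an integer $c_X$ and change the rewards so that the expected reward of every scheduler, from every entrance of $X$, increases by exactly $c_X$.

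Assign integer potentials $\phi$ to the body in reverse topological order, starting with $0$ at the exits. To an action $a$ at a position $s$, add the reward
$$\phi(s)-\sum_tP(a,t)\phi(t).$$
Choose $\phi(s)$ large enough to make all rewards at $s$ nonnegative.

The fresh positions behind the exits of a box labelled $Y$ all receive the same sufficiently large potential $\psi$. The entrances of that box receive $\psi+c_Y$. The fresh positions behind the entrances of the body also receive a common potential, which we take as $c_X$.

The added rewards telescope in expectation to $c_X$. Let $R$ bound the absolute values of the rewards. The potentials of a body can be kept below its size times $R+1+\max_Yc_Y$, so they all have polynomial length. ∎

*Proof of Prop. 5.3.* We reduce from Partition. Let $a_1,\dots,a_n$ be positive multiples of $6$ with sum $A$. The component $Z_0$ pays reward $1$ and takes exit 1. The component $Z_i$ offers two options.

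* Call $Z_{i-1}$ and take the same exit as it does.
* With probability $1-2^{-a_i}$, take exit 2 at once. Otherwise call $Z_{i-1}$, and divert its exit 1 to exit 2 with probability $1-2^{-a_i}$.

The memoryless deterministic schedulers of $Z_n$ have exactly the profiles $(4^{-S},0,2^{-S})$, where $S$ ranges over the subset sums.

The outermost component calls $Z_n$. It ends after exit 1. After exit 2, it ends with probability $2^{-A}$ and otherwise repeats the call. The expected reward for a given $S$ is
$$\frac{2^{-S}}{4^{-S}+(1-4^{-S})2^{-A}}\ \in\ [\tfrac12,1]\cdot2^{\min\{S,\,A-S\}}.$$
So $V\ge2^{A/2-1}$ if a partition exists, and $V\le2^{A/2-3}$ otherwise. Since $V_{\max}\le V+1$, an answer with error $1/4$ separates the two cases. Finally, $H=2^{A+|\mathbb D|}$ is a time bound, and $\log\log H$ is polynomial in the input length. ∎

## C Proof of Thm. 5.6 for Width Two

We keep the notation of §5.3 and put $K=1/(4N)$ and $A=1/(32N)$. The difference of the two exit values will hold a step counter $n$ in its integer part and the data in its fractional part.

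**Lemma C.1 (reader).** *Let $\gamma>0$ and $|A_1|,|A_2|,|A_3|\le A$. There is a loop-free component with one entrance, width two and polynomial size with the following property. For all integers $0\le n<N$ and all $|z|\le\frac14$, its value on $\langle m,\gamma(n+z)\rangle$ is*
$$m+\gamma K\big(n^2+2nz+A_1n+A_2z+A_3B^{-2n}\big).$$

*Proof.* Put $a=A_1-A_2$ and $\theta_j=B^{-2\cdot2^j}$. For $C\in\{0,A_3\}$, let $R_0^C(x)=C$, and let $R_{j+1}^C(x)$ be the maximum of $R_j^C(x)$ and
$$\theta_jR_j^C(x-2^j)+(1-\theta_j)R_j^0(x-2^j)+2^{j+1}x-4^j+a2^j .$$

By induction, for every real $x$, the number $R_j^C(x)$ differs from
$$\max_{0\le n'<2^j}\big(2n'x-n'^2\big)$$
by at most $|a|(2^j-1)+|A_3|$. For $j\le k$, this bound is at most $\frac18$. Likewise, for $j<k$, the two options defining $R_{j+1}^C(x)$ are within $\frac18$ of the corresponding maxima over the lower and upper halves of $\{0,\dots,2^{j+1}-1\}$.

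Now let $x=n+z$ with $0\le n<2^{j+1}$. Since $2n'x-n'^2=x^2-(x-n')^2$, the maximum over the half containing $n$ exceeds the other by at least $(1-|z|)^2-z^2\ge\frac12$. So the option for that half is taken. A second induction gives
$$R_k^C(n+z)=n^2+2nz+an+CB^{-2n}.$$

We realize $m+\gamma2^{-j-1}R_j^C(t/\gamma)$ on $\langle m,t\rangle$ by a name. For $j=0$, use (W2). For $j+1$, the scheduler chooses between two averages.

* The first is the average of $m$ and the level-$j$ box for $C$.
* The second is the average of $m+t+\gamma2^{-j-1}(a2^j-4^j)$ and a mixture of two boxes. This mixture uses a coin of bias $\theta_j$ to select the level-$j$ box for $C$ or for $0$, both applied to $\langle m,t-\gamma2^j\rangle$.

Finally, average the level-$k$ name for $C=A_3$ with $m+2^{-k-1}A_2t$. ∎

**Parameters.** Put
$$z_n=\frac{B^{-2n}s_n}{8Q},\qquad\rho_n=\frac{KAB^{-2n}}{8Q},\qquad\gamma_i=\Big(\frac2{KA}\Big)^i,\qquad\omega_i=2^{-i}\,\frac{\kappa KAB}4 .$$
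Then $0\le z_n\le\frac14$ and $KAz_n=\rho_ns_n$. The numbers $\kappa,K,A,\gamma_i$ do not depend on $B$. We can therefore choose $B$, with $O(k^2)$ bits, so that $\omega_0\ge2^k\gamma_k$.

For $\sigma\in\{1,-1\}$ and $0\le i\le k$, we construct a name $G_i^\sigma$ with two entrances and two exits. For every multiple $n$ of $2^i$ with $0\le n<N$, it will map
$$\langle m,\ \gamma_i(n+\sigma z_n)\rangle\quad\text{to}\quad\langle m+J_i^\sigma(n),\ \sigma\omega_iz_{n+2^i}\rangle , \tag{4}$$
where the offset $J_i^\sigma(n)$ is computed below.

**The case $i=0$.** Apply three readers with $\gamma=1$ and with $(A_1,A_2,A_3)$ equal to
$$\big(0,\ \sigma A,\ \tfrac A{8Q}\big),\qquad\big(0,\ -\sigma A,\ \tfrac A{8Q}\big),\qquad\big(0,\ 0,\ -\tfrac A{4Q}\big).$$
They produce $[m_1,\rho_n,\rho_ns_n]$, where $m_1=m+K(n^2+2\sigma nz_n)$.

To this triple apply Lemma 5.5 twice, with $\alpha=0$ and $\beta=\pm\sigma\kappa/4$. These two gadgets are part of the body of $G_0^\sigma$, so they do not affect the width. Since $\rho_ns_{n+1}/B=KABz_{n+1}$, we obtain (4) with
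$$J_0^\sigma(n)=K(n^2+2\sigma nz_n)+\kappa\big(\rho_ns_n^2-\rho_{n+1}s_{n+1}^2\big).$$

**The case $i>0$.** Put $n'=n+2^{i-1}$. Starting from the left-hand side of (4), proceed as follows. All scalings and shifts use (W2).

1. Scale the second coordinate by $\gamma_{i-1}/\gamma_i$ and apply $G_{i-1}^\sigma$. Scale the second coordinate of the result by $2\gamma_{i-1}/\omega_{i-1}\le1$. This gives
$$\langle m+J_{i-1}^\sigma(n),\ 2\gamma_{i-1}\sigma z_{n'}\rangle .$$
2. Apply two readers to the original pair, with $\gamma=\gamma_i$ and $(A_1,A_2,A_3)=(\pm A,0,0)$. The second coordinate of the result is $\gamma_iKAn=2\gamma_{i-1}n$. Shift it by $2^i\gamma_{i-1}$ to get
$$\langle m+\gamma_iK(n^2+2\sigma nz_n),\ 2\gamma_{i-1}n'\rangle .$$
3. Average these two pairs. The result has the form $\langle m_1,\gamma_{i-1}(n'+\sigma z_{n'})\rangle$.
4. Apply $G_{i-1}^\sigma$ to this pair, and average the result with $\langle m_1,0\rangle$.

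This establishes (4) with
$$J_i^\sigma(n)=\tfrac12\Big(J_{i-1}^\sigma(n)+J_{i-1}^\sigma(n')+\gamma_iK(n^2+2\sigma nz_n)\Big).$$

**The threshold.** The outermost component has one exit. It uses rewards to supply $\langle0,\gamma_k\sigma z_0\rangle$ to $G_k^\sigma$, for both signs $\sigma$; the number $z_0$ is computable by Lemma 5.4(2). It chooses $\sigma$ and the entrance of $G_k^\sigma$ uniformly at random. Its value is therefore $\frac12\big(J_k^{1}(0)+J_k^{-1}(0)\big)$.

In this average, all terms $\sigma nz_n$ cancel. Every $J_0^\sigma(n)$ has the same weight $1/N$ in $J_k^\sigma(0)$, so the terms $\rho_ns_n^2$ telescope. The value is
$$\Theta-\frac\kappa N\rho_Ns_N^2,$$
where
$$\Theta=\frac\kappa N\rho_0s_0^2+\frac KN\sum_{0\le n<N}n^2+\frac KN\sum_{i=1}^k2^{i-1}\gamma_i\sum_{\substack{0\le n<N\\2^i\mid n}}n^2 .$$
The sums of squares have closed forms, so $\Theta$ is computable in polynomial time. By Lemma 5.4(3), the value is at least $\Theta$ exactly when the input is accepted. Lemma 5.1 removes the negative rewards and shifts the threshold by a known constant.

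The diagram is loop-free, has polynomial size and has width two. Each reader unfolds to $2^{O(k)}$ positions, each coin unfolds to $O(N)$ positions, and $G_i^\sigma$ contains two copies of $G_{i-1}^\sigma$. Hence $\#\mathbb D=N^{O(1)}$, as used in Cor. 5.7. ∎
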